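\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}

\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\cz}{{\underline c}_0}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}

\title{On cells recognised by bounded representations of affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cell recognised by a bounded representation of a Hecke
algebra need not be a regular set, answering a question of Guilhot, Little
and Parkinson. We trace this to integer zeros of polynomials and of Weyl
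characters, and deduce that regularity of the recognised cell is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Bounded representations were used by J.~Guilhot and J.~Parkinson
\cite{GP1},~\cite{GP2} to prove Lusztig's conjectures on unequal parameters in
types $\widetilde G_2$ and $\widetilde C_2$. For finite Coxeter groups the
underlying theory of leading coefficients is due to M.~Geck~\cite{Ge}.
A matrix representation $\pi$ of a Hecke algebra is bounded if the degrees of
the matrices $\pi(T_w)$ are bounded above. The elements $w$ at which the
maximum is attained form the {\em cell recognised by} $\pi$. In {\em loc.\ cit.}
each two-sided Kazhdan--Lusztig cell is obtained in this way.

W.~Casselman conjectured that Kazhdan--Lusztig cells are regular sets, that is,
their reduced words are accepted by finite automata. P.~Gunnells~\cite{Gu}
proved this for affine Weyl groups. J.~Guilhot, E.~Little and
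J.~Parkinson~\cite[Introduction]{GLP} asked whether the cell recognised by a
bounded representation is always regular, and proved that it is for
representations of dimension one. In this note we show that the answer is
negative in general, already for affine Weyl groups with equal parameters.

\subsection{}
Our results are as follows. For any weighted Coxeter group, the reduced words
of a recognised cell form the support of a rational series
(Theorem~\ref{rational}). This gives regularity in a few cases, including the
infinite dihedral group.

For an affine Weyl group, each element of the lowest two-sided cell carries a
dominant weight. We show that one can delete from this cell the zero set of an
arbitrary nonzero invariant integer polynomial in the $\rho$-shifted weight,
and still have a recognised cell (Theorem~\ref{poly}). It follows that every
irreducible affine Weyl group other than $\widetilde A_1$ has a recognised cell
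with transcendental growth series (Corollary~\ref{dichotomy}). It also follows
that in large rank no algorithm decides whether a recognised cell is regular
(Corollary~\ref{hilbert}).

These representations are reducible, and their bases are chosen on purpose.
Neither feature is essential. In each type $\widetilde A_r$, $r\geq3$, we find
an absolutely irreducible bounded representation whose cell is not regular.
In type $\widetilde A_4$ this representation recognises a cell with
transcendental growth series {\em in every basis} (Theorem~\ref{irr}).

\subsection{}
The representations come from Lusztig's asymptotic ring~\cite{L1} and from the
description of the lowest cell by J.-Y.~Shi~\cite{Sh} and N.~Xi~\cite{X}.
Weyl characters already occur as leading coefficients in~\cite{GP1},~\cite{GP2}.
The automaton of reduced words~\cite{BH} is used here as in~\cite{GLP}, with
lattices in place of numerical weights. That supports of rational series need
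not be regular is classical, see~\cite{BR}. Our examples are proper subsets of
two-sided cells, and they do not contradict Casselman's conjecture.

\section{Leading matrices}

\subsection{}
Let $(W,S)$ be a Coxeter system with $S$ finite, with length function $\ell$
and a positive integer weight function $L$. The Hecke algebra $\CH$ has a
$\BZ[v,v^{-1}]$-basis $T_w$, $w\in W$. We have $T_xT_y=T_{xy}$ when
$\ell(xy)=\ell(x)+\ell(y)$, and $(T_s-v^{L(s)})(T_s+v^{-L(s)})=0$ for $s\in S$.

Let $k$ be a field, $K=k((v^{-1}))$ and $\CO=k[[v^{-1}]]$. The degree of a
matrix over $K$ is the highest power of $v$ occurring in its entries. By a
{\em representation} we mean a unital $\BZ[v,v^{-1}]$-algebra homomorphism
$\pi:\CH\to\Mat_n(K)$. It is {\em bounded} if
$a_\pi:=\sup_w\deg\pi(T_w)$ is finite. In that case the {\em leading matrix}
$\fc_\pi(w)\in\Mat_n(k)$ is the coefficient of $v^{a_\pi}$ in $\pi(T_w)$, and
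the recognised cell is
$$\Gamma_\pi=\{w\in W:\ \fc_\pi(w)\neq0\}.$$

\subsection{Regular sets}
A subset $Y\subset W$ is {\em regular} if the set of all reduced words of its
elements is a regular language. Its growth series is
$Y(x)=\sum_{w\in Y}x^{\ell(w)}$. By~\cite{BH}, $W$ is regular, and so is the
language of lexicographically least reduced words. Hence a regular set has a
rational growth series. The same conclusion holds if some regular language
contains exactly one reduced word for each element of $Y$, and nothing else.
Thus a set with transcendental growth series is not regular for any choice of
reduced normal forms.

\begin{Lem}\label{growth}
Let $y_n$ be the number of elements of $Y$ of length at most $n$. Suppose that
$y_n/n^j\to\infty$ and $y_n/n^{j+1}\to0$ for some integer $j\geq0$. Then $Y(x)$
is transcendental.
\end{Lem}

\begin{proof}
The series $Y(x)=(1-x)\sum y_nx^n$ converges for $|x|<1$. As $x\to1^-$ we have
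$(1-x)^jY(x)\to\infty$ and $(1-x)^{j+1}Y(x)\to0$, so $Y(x)$ is not rational.
By Fatou's theorem~\cite{F}, a power series with integer coefficients which
converges in the unit disc is either rational or transcendental.
\end{proof}

\subsection{Rational series}

\begin{Thm}\label{rational}
Let $\pi$ be a bounded representation of dimension $n$. There exist a finite
dimensional $k$-vector space $V$, a vector $\alpha\in V$, operators $m_s$,
$s\in S$, acting on $V$ from the right, and a linear map
$\beta:V\to\Mat_n(k)$ with the following property:
$\beta(\alpha m_{s_1}\cdots m_{s_l})$ equals $\fc_\pi(s_1\cdots s_l)$ if the
word $s_1\cdots s_l$ is reduced, and is zero otherwise.
\end{Thm}

\begin{proof}
The cone type of $w$ is $C(w)=\{u:\ \ell(wu)=\ell(w)+\ell(u)\}$. Since the
language of reduced words is regular, there are finitely many cone types.
If $s\in C=C(w)$, then $C(ws)=\{u:\ su>u,\ su\in C\}$ depends only on $C$ and
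$s$. We denote it by $C^s$. Put
$$\Lambda_C=\{B\in\Mat_n(K):\ \deg B\pi(T_u)\leq a_\pi\ \text{ for all }u\in C\}.$$
We have $\Mat_n(\CO)\subset\Lambda_C\subset v^{a_\pi}\Mat_n(\CO)$, the second
inclusion because $1\in C$. So $\Lambda_C$ is a free $\CO$-module of rank $n^2$.
For $s\in C$ and $u\in C^s$ we have $T_sT_u=T_{su}$ with $su\in C$. Hence
$\Lambda_C\,\pi(T_s)\subset\Lambda_{C^s}$.

Let $V=\bigoplus_C\Lambda_C/v^{-1}\Lambda_C$. On the summand $C$, the operator
$m_s$ is right multiplication by $\pi(T_s)$, with values in the summand $C^s$,
if $s\in C$; it is zero if $s\notin C$. Let $\alpha$ be the class of the
identity matrix in the summand $C(1)=W$. Let $\beta$ take the coefficient of
$v^{a_\pi}$ on each summand. For a reduced word of $w$, the vector
$\alpha m_{s_1}\cdots m_{s_l}$ is the class of $\pi(T_w)$ in the summand
$C(w)$. For any other word it is zero.
\end{proof}

\begin{Cor}\label{positive}
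The cell $\Gamma_\pi$ is regular in the following cases:

(a) $k$ is finite;

(b) $n=1$ (cf.~\cite{GLP});

(c) $W$ is infinite dihedral and $k$ has characteristic zero.
\end{Cor}

\begin{proof}
In case (a) the finite set $V$ is the set of states of an automaton accepting
the reduced words of $\Gamma_\pi$. In case (b) the summands of $V$ are lines,
and these lines together with $0$ serve as states. In case (c) let $S=\{s,t\}$.
Along each of the sequences $(st)^j$, $(st)^js$, $(ts)^j$, $(ts)^jt$, every
entry of $\fc_\pi$ satisfies a linear recurrence in $j$. By the
Skolem--Mahler--Lech theorem~\cite{Le}, its set of zeros is ultimately periodic.
\end{proof}

\subsection{Change of basis}
The cell $\Gamma_\pi$ depends on the basis. The first lemma below isolates a
prescribed matrix coefficient, and the second describes all the cells which
an equivalent representation can recognise.

\begin{Lem}\label{corner}
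Let $\pi$ be bounded with $a_\pi>0$. Let $\eta$ be a row and $\xi$ a column
over $k$ such that $Y=\{w:\ \eta\,\fc_\pi(w)\,\xi\neq0\}$ is nonempty. Then
$Y=\Gamma_{\pi'}$ for a bounded representation $\pi'$ of dimension $n+2$.
If $\pi,\eta,\xi$ have entries in $\BZ[v,v^{-1}]$, then so does $\pi'$.
\end{Lem}

\begin{proof}
Let $\varepsilon(T_w)=(-1)^{\ell(w)}v^{-L(w)}$ be the sign character, and put
$$U=\begin{pmatrix}1&v\eta&0\\0&1&-v\xi\\0&0&1\end{pmatrix},\qquad
\pi'=U(\varepsilon\oplus\pi\oplus\varepsilon)U^{-1}=
\begin{pmatrix}\varepsilon&v\eta(\pi-\varepsilon)&v^2\eta(\pi-\varepsilon)\xi\\
0&\pi&v(\pi-\varepsilon)\xi\\0&0&\varepsilon\end{pmatrix}.$$
Since $\deg\varepsilon(T_w)\leq0<a_\pi$, we have $\deg\pi'(T_w)\leq a_\pi+2$.
The power $v^{a_\pi+2}$ can occur only in the upper right corner, where its
coefficient is $\eta\,\fc_\pi(w)\,\xi$.
\end{proof}

\begin{Lem}\label{basis}
Let $\pi$ be bounded, and suppose that its leading matrices span $\Mat_n(k)$.
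Then $\pi$ is absolutely irreducible. For any $g\in GL_n(K)$ the
representation $g\pi g^{-1}$ is bounded, and there are nonzero
$A,B\in\Mat_n(k)$ such that
$\Gamma_{g\pi g^{-1}}=\{w:\ A\,\fc_\pi(w)\,B\neq0\}$.
\end{Lem}

\begin{proof}
Matrices with linearly independent leading terms are linearly independent
over $K$. So the $\pi(T_w)$ span $\Mat_n(K)$, which is the first claim.

Write $g=g_1\diag(v^{e_1},\ldots,v^{e_n})g_2$ with $g_1,g_2\in GL_n(\CO)$.
Conjugation by $g_1$ preserves degrees, so we may assume $g_1=1$. Let
$e=\max e_i-\min e_i$. Let $P_+$ (resp.\ $P_-$) be the projection to the
coordinates where $e_i$ is maximal (resp.\ minimal), and let $\bar g_2$ be
$g_2$ modulo $v^{-1}$. Then $g\pi(T_w)g^{-1}$ has degree at most $a_\pi+e$.
Its coefficient of $v^{a_\pi+e}$ is $A\,\fc_\pi(w)\,B$, where $A=P_+\bar g_2$
and $B=\bar g_2^{-1}P_-$. By the spanning assumption this is nonzero for
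some $w$.
\end{proof}

\section{The lowest two-sided cell}

\subsection{}\label{setup}
From now on $k=\BC$, $L=\ell$, and $W$ is an irreducible affine Weyl group.
We write $W=W_0\ltimes Q$, where $W_0$ and $Q$ are the Weyl group and the root
lattice of a simply connected almost simple complex group $G$ of rank $r$.
Let $X\supset Q$ be the weight lattice, $X^+$ the set of dominant weights,
$\varpi_1,\ldots,\varpi_r$ the fundamental weights, and $\rho=\sum\varpi_i$.
For $\lambda\in X$ we write $\lambda=\sum\lambda_i\varpi_i$. The representation
ring $\CR=\BZ[X]^{W_0}$ has the basis of Weyl characters $\chi_\lambda$,
$\lambda\in X^+$.

The extended group is $W'=W_0\ltimes X=\Omega\ltimes W$, where
$\Omega\simeq X/Q$ consists of the elements of length zero. We denote the
translation by $\lambda$ by $\tau^\lambda$. For dominant $\lambda$ its length
is $\langle\lambda,2\check\rho\rangle$. Let $w_0$ be the longest element of
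$W_0$, and $N=\ell(w_0)$.

Let $\cz\subset W$ be the lowest two-sided cell. It is the set where Lusztig's
$a$-function equals $N$. Let $J_0$ be its asymptotic ring, with basis $t_w$,
$w\in\cz$. We use the following results of Shi~\cite{Sh} and Xi~\cite{X}.
There is a set $\fS\subset W'$ of cardinality $|W_0|$, stable under left
multiplication by $\Omega$, such that:

(i) the map $(d,\lambda,d')\mapsto w(d,\lambda,d'):=dw_0\tau^\lambda d'^{-1}$
is a bijection $\fS\times X^+\times\fS\to\Omega\cz$, and the lengths of the four
factors add up;

(ii) the map $t_{w(d,\lambda,d')}\mapsto\chi_\lambda E_{d,d'}$, where
$E_{d,d'}$ are the matrix units, defines a unital ring homomorphism
$J_0\to\Mat_\fS(\CR)$.

For $w=w(d,\lambda,d')$ we put $\lambda(w)=\lambda$. Given $(d,d')$, the element
$w(d,\lambda,d')$ lies in $W$, and so in $\cz$, exactly when $\lambda$ lies in a
certain coset of $Q$. Since $\Omega\fS=\fS$, every dominant weight has the form
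$\lambda(w)$ with $w\in\cz$.

Consider a subset of $\cz$ defined by a condition on $(d,d')$ and congruence
conditions on the $\lambda_i$. By (i), its growth series is a finite sum of
products of geometric series. In particular it is rational.

\subsection{Representations attached to $\cz$}
Let $C_w$ be the Kazhdan--Lusztig basis, normalized by
$C_w\in T_w+\sum_{y<w}v^{-1}\BZ[v^{-1}]T_y$, and let
$C_xC_y=\sum h_{x,y,z}C_z$. Let $\CD_0$ be the set of distinguished involutions
in $\cz$. By~\cite{L1} (see also~\cite[Chapter~18]{L2}), the formula
$$\phi(C_w)=\sum_{\delta\in\CD_0,\ z\in\cz}h_{w,\delta,z}\,t_z$$
defines a unital algebra homomorphism $\phi:\CH\to J_0[v,v^{-1}]$.

Given a unital ring homomorphism $\psi:\CR\to\Mat_m(\BC)$, we compose $\phi$
with the map in (ii) and with $\psi$. This gives a representation $\pi_\psi$ of
dimension $m|W_0|$.

\begin{Lem}\label{leading}
The representation $\pi_\psi$ is bounded, with bound $N$. Its leading matrix
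at $w=w(d,\lambda,d')\in\cz$ is $E_{d,d'}\otimes\psi(\chi_\lambda)$. Its leading
matrices vanish outside $\cz$.
\end{Lem}

\begin{proof}
For $z\in\cz$ we have $\deg h_{w,\delta,z}\leq N$. By the definition of the
asymptotic ring, the coefficient of $v^N$ in $h_{w,\delta,z}$ is the
coefficient of $t_z$ in $t_wt_\delta$. The ring $J_0$ is a direct factor of the
full asymptotic ring, with unit $\sum_{\delta\in\CD_0}t_\delta$. Hence
$\phi(C_w)$ has degree at most $N$, and its coefficient of $v^N$ is $t_w$ for
$w\in\cz$ and zero otherwise. The same holds for $\phi(T_w)$, because
$T_w\in C_w+\sum_{y<w}v^{-1}\BZ[v^{-1}]C_y$. The bound is attained at
$w(d,0,d)$.
\end{proof}

\subsection{A pumping lemma}

\begin{Lem}\label{pump}
Let $Y\subset\cz$ be regular. There is an integer $M>0$, divisible by
$|\Omega|$, with the following property. If $w(d,\lambda,d')\in\cz$ and
$\lambda_i\geq M$ for all $i$, then for every $\nu\in X^+$
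$$w(d,\lambda,d')\in Y\quad\Longleftrightarrow\quad w(d,\lambda+M\nu,d')\in Y.$$
\end{Lem}

\begin{proof}
Take a finite deterministic automaton accepting the reduced words of $Y$.
Choose $e>0$ such that the $e$-th power of every self-map of its set of states
is idempotent. Put $f=|\Omega|$ and $M=ef$. Choose $o\in\Omega$ with
$od'^{-1}\in W$. Then
$$w(d,\lambda+M\nu,d')=\bigl(dw_0\tau^{\lambda-M\rho}o^{-1}\bigr)\cdot
\prod_{i=1}^r\bigl(o\tau^{f\varpi_i}o^{-1}\bigr)^{e(1+\nu_i)}\cdot
\bigl(od'^{-1}\bigr).$$
All the elements in parentheses lie in $W$, and by (i) their lengths add up.
Fix reduced words for them. Their concatenation is a reduced word for the left
hand side, and by the choice of $e$ the state to which it leads does not depend
on $\nu$.
\end{proof}

\section{Zeros of polynomials}

\subsection{}
By a polynomial on $X$ we mean a polynomial with integer coefficients in the
coordinates $\mu_1,\ldots,\mu_r$ of $\mu\in X$.

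\begin{Thm}\label{poly}
Let $P$ be a nonzero $W_0$-invariant polynomial on $X$. There is a bounded
representation $\pi$ with entries in $\BZ[v,v^{-1}]$ such that
$$\Gamma_\pi=\{w\in\cz:\ P(\lambda(w)+\rho)\neq0\}.$$
For fixed $W$, the matrices $\pi(T_s)$ can be computed from $P$.
\end{Thm}

\begin{proof}
Let $\Delta(\mu)=\prod_{\alpha>0}\langle\mu,\check\alpha\rangle$, and define a
linear map $g:\BZ[X]\to\BZ$ by $g(e^\mu)=P(\mu)\Delta(\mu)$. Let
$\fm\subset\BZ[X]$ be the augmentation ideal, and fix $j>\deg P\Delta$.
The value of $g$ on $e^\mu\prod_{i=1}^j(e^{\nu^{(i)}}-1)$ is a finite difference
of $P\Delta$ of order $j$, so it is zero. Thus $g$ factors through
$\BZ[X]/\fm^j$, a free abelian group of finite rank. Choose a basis of this
group, and let $\psi$ be the action of $\CR$ on it by multiplication.

Put $A_\mu=\sum_{u\in W_0}(-1)^{\ell(u)}e^{u\mu}$. Weyl's formula reads
$\chi_\lambda A_\rho=A_{\lambda+\rho}$. Since $P\Delta$ is anti-invariant,
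$$g(\chi_\lambda A_\rho)=|W_0|\,P(\lambda+\rho)\,\Delta(\lambda+\rho),$$
and $\Delta(\lambda+\rho)\neq0$ for $\lambda\in X^+$.

The representation $\pi_\psi$ acts on $|W_0|$ copies of $\BZ[X]/\fm^j$, with
scalars extended. Let $\xi$ be the vector equal to $A_\rho$ in every copy, and
let $\eta$ be the covector equal to $g$ on every copy. By Lemma~\ref{leading},
$\eta\,\fc_{\pi_\psi}(w)\,\xi$ equals $g(\chi_{\lambda(w)}A_\rho)$ for
$w\in\cz$, and vanishes for other $w$. It is not identically zero, because
$P\neq0$ and every dominant weight occurs as $\lambda(w)$. Now apply
Lemma~\ref{corner}.

The images of the generators $T_s$ in $\Mat_\fS(\CR)[v,v^{-1}]$ are finitely
many matrices depending only on $W$. The rest of the construction is explicit.
\end{proof}

\subsection{The dichotomy}

\begin{Cor}\label{dichotomy}
If $r=1$, then every bounded representation recognises a regular set.
If $r\geq2$, then some bounded representation with entries in $\BZ[v,v^{-1}]$
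recognises a set with transcendental growth series.
\end{Cor}

\begin{proof}
The first claim is Corollary~\ref{positive}(c). For $r\geq2$ put
$$F(\mu)=(\mu_2-\mu_1^2)^2+\sum_{i>2}(\mu_i-1)^2,\qquad
P(\mu)=\prod_{u\in W_0}F(u\mu).$$
The zeros of $P$ in $X$ are the $W_0$-conjugates of the weights with coordinates
$(j,j^2,1,\ldots,1)$, $j\in\BZ$. For $j\geq1$ these weights are strictly
dominant. So the set $Z=\{w\in\cz:\ P(\lambda(w)+\rho)=0\}$ is infinite.

The $W_0$-invariant norm of the $j$-th weight grows like $j^2$. By (i),
$\ell(w)$ is comparable to the norm of $\lambda(w)+\rho$. Hence $Z$ has
$O(\sqrt n)$ elements of length at most $n$, and $Z(x)$ is transcendental by
Lemma~\ref{growth}. Theorem~\ref{poly} gives a representation recognising
$\cz\setminus Z$, and $\cz$ has a rational growth series.
\end{proof}

\subsection{Undecidability}
By Matiyasevich's theorem~\cite{M}, there is an $m$ such that no algorithm
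decides whether an integer polynomial in $m$ variables has a zero in $\BZ^m$.
According to~\cite{Su}, one can take $m=11$.

\begin{Cor}\label{hilbert}
Fix $W$ with $r\geq2m$. No algorithm, given the matrices $\pi(T_s)$ of a bounded
representation with entries in $\BZ[v,v^{-1}]$, decides whether $\Gamma_\pi$ is
regular.
\end{Cor}

\begin{proof}
Let $F$ be a nonzero integer polynomial in $m$ variables. Put
$$y(\mu)=(\mu_1-\mu_2,\ \mu_3-\mu_4,\ \ldots,\ \mu_{2m-1}-\mu_{2m}),\qquad
P(\mu)=\prod_{u\in W_0}F(y(u\mu)).$$
Then $P\neq0$. Let $\pi$ be given by Theorem~\ref{poly}. If $F$ has no integer
zero, then $\Gamma_\pi=\cz$, which is regular by~\cite{Gu}.

Suppose that $F$ has an integer zero. Every fiber of $y:X\to\BZ^m$ contains
weights all of whose coordinates are arbitrarily large. So there are
$\lambda\in X^+$ with all $\lambda_i$ arbitrarily large and $P(\lambda+\rho)=0$.
If $\Gamma_\pi$ were regular, Lemma~\ref{pump} would show that $P$ vanishes on
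$\lambda+\rho+MX^+$ for such a $\lambda$. This set is Zariski dense, a
contradiction. Thus $\Gamma_\pi$ is regular if and only if $F$ has no integer
zero.
\end{proof}

\section{Zeros of characters}

\subsection{}
For $z\in G$ let $\pi_z$ denote the representation $\pi_\psi$, where
$\psi:\CR\to\BC$ is evaluation at $z$. It has dimension $|W_0|$, and by
Lemma~\ref{leading}
$$\Gamma_{\pi_z}=\{w\in\cz:\ \chi_{\lambda(w)}(z)\neq0\}.$$

Now let $G=SL_n$ with $n\geq4$, so that $W$ has type $\widetilde A_{n-1}$.
Choose a prime $p$ dividing $n-2$, a primitive $p$-th root of unity $\zeta$,
and a number $\theta$ with $\theta^n\zeta=1$. We take
$$z=\theta\cdot\diag(1,\ldots,1,\zeta).$$

\begin{Thm}\label{irr}
(a) The bounded representation $\pi_z$ is absolutely irreducible, and
$\Gamma_{\pi_z}$ is not regular.

(b) Let $n=5$. For every $g\in GL_{120}(K)$, the cell recognised by
$g\pi_zg^{-1}$ has a transcendental growth series.
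\end{Thm}

We find the zeros of $\chi_\lambda(z)$ in~\ref{zeros}, and then prove the two
parts in~\ref{parta} and~\ref{partb}.

\subsection{A vanishing criterion}\label{zeros}
We encode $\lambda\in X^+$ by a set of integers $m_1>\cdots>m_n$, defined up to a
common translation, such that $m_i-m_{i+1}=\lambda_i+1$. The class of $\lambda$
in $X/Q=\BZ/n\BZ$ is $\sum m_i-n(n-1)/2$. For $j\in\BZ/p\BZ$ put
$$S_j=\sum_{i:\ m_i\equiv j\ (p)}\ \ \prod_{i'\neq i}\frac1{m_i-m_{i'}}.$$

\begin{Lem}\label{vanish}
We have $\sum_jS_j=0$, and $\chi_\lambda(z)=0$ if and only if
$\sum_j\zeta^jS_j=0$.

In particular, suppose that the $m_i$ consist of two integers $a,b$ in one class
modulo $p$ and of $n-2$ integers $c_1,\ldots,c_{n-2}$ in another class. Put
$\Pi(y)=\prod(y-c_i)$. Then $\chi_\lambda(z)=0$ if and only if $\Pi(a)=\Pi(b)$.
\end{Lem}

\begin{proof}
Up to a power of $\theta$, the number $\chi_\lambda(z)$ is the limit of
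$\det(x_l^{m_i})/\prod_{l<l'}(x_l-x_{l'})$ as $x_1,\ldots,x_{n-1}\to1$, with
$x_n=\zeta$. Write $x_l=e^{y_l}$ for $l<n$, and divide the numerator and the
denominator by the Vandermonde determinant of the $y_l$. We see that the limit
is a nonzero multiple of the determinant with rows
$(1),(m_i),\ldots,(m_i^{n-2}),(\zeta^{m_i})$. Expanding along the last row, this
determinant equals $\pm\prod_{i<i'}(m_i-m_{i'})\cdot\sum_j\zeta^jS_j$. If $\zeta$
is replaced by $1$, two rows coincide, whence $\sum_jS_j=0$.

In the special case only two of the $S_j$ can be nonzero, and their sum is
zero. So the character vanishes exactly when
$S_a=(\Pi(a)^{-1}-\Pi(b)^{-1})/(a-b)$ does.
\end{proof}

\subsection{Proof of part (a)}\label{parta}
Up to powers of $\theta$, the numbers $\chi_{j\varpi_1}(z)$ are the Taylor
coefficients of $(1-x)^{1-n}(1-\zeta x)^{-1}$. The pole at $1$ has order
$n-1>1$, and the other pole is simple and lies on the unit circle. So these
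coefficients are nonzero for large $j$. Thus every coset of $Q$ contains a
dominant $\lambda$ with $\chi_\lambda(z)\neq0$. By Lemma~\ref{leading}, each
$E_{d,d'}$ is proportional to a leading matrix. Hence the leading matrices span
the matrix algebra, and $\pi_z$ is absolutely irreducible by Lemma~\ref{basis}.

For a polynomial $F(y)$ write $F[a,b]=(F(a)-F(b))/(a-b)$. Choose distinct
integers $a\equiv b\equiv1$ and $c_1\equiv\cdots\equiv c_{n-3}\equiv0\pmod p$,
and put $\Pi_0(y)=\prod_{i\leq n-3}(y-c_i)$. Since $\Pi_0\equiv y^{n-3}$ modulo
$p$, we have
$$\Pi_0[a,b]\equiv n-3\equiv-1,\qquad(y\Pi_0)[a,b]\equiv n-2\equiv0\pmod p.$$
Therefore $c_{n-2}:=(y\Pi_0)[a,b]/\Pi_0[a,b]$ is a rational number whose
numerator is divisible by $p$ and whose denominator is prime to $p$. For
$\Pi=(y-c_{n-2})\Pi_0$ we get $\Pi[a,b]=0$.

The equality $c_{n-2}=c_i$ with $i\leq n-3$ means $((y-c_i)\Pi_0)[a,b]=0$. This
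is a nontrivial polynomial condition on $a,b,c_1,\ldots,c_{n-3}$, so we can make
our choice avoid all these equalities. Now multiply the $n$ numbers
$a,b,c_1,\ldots,c_{n-2}$ by a large positive integer which is congruent to $1$
modulo $p$ and clears the denominator. The equation $\Pi(a)=\Pi(b)$ and the
residues modulo $p$ are preserved. By Lemma~\ref{vanish} we obtain weights
$\lambda$ with $\chi_\lambda(z)=0$ and all $\lambda_i$ arbitrarily large.

Suppose that $\Gamma_{\pi_z}$ is regular. By Lemma~\ref{pump}, for such a
$\lambda$ we have $\chi_{\lambda+pM\nu}(z)=0$ for all $\nu\in X^+$. Adding
$pM\nu$ preserves the order of the $m_i$ and their residues modulo $p$. So
$\Pi[a,b]$, which is a nonzero translation invariant polynomial in the $m_i$,
vanishes on a Zariski dense set. This is a contradiction.\qed

\subsection{Proof of part (b)}\label{partb}
Here $p=3$. Let $A,B$ be given by Lemma~\ref{basis}, and let $\Sigma$ be the set
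of pairs $(d,d')$ with $AE_{d,d'}B\neq0$. It is nonempty. Put
$Y=\{w(d,\lambda,d')\in\cz:\ (d,d')\in\Sigma\}$. The cell recognised by
$g\pi_zg^{-1}$ is the set of $w\in Y$ with $\chi_{\lambda(w)}(z)\neq0$.

The $S_j$ are rational numbers, so $S_0+\zeta S_1+\zeta^2S_2=0$ means
$S_0=S_1=S_2$. As their sum is zero, it means that all three vanish. This is
impossible if some class modulo $3$ contains exactly one $m_i$. Hence the
weights with $\chi_\lambda(z)=0$ are of two kinds.

For the first kind all $m_i$ are congruent, that is $\lambda_i\equiv2\pmod3$ for
all $i$. For the second kind the $m_i$ are $a,b,c_1,c_2,c_3$ as in
Lemma~\ref{vanish}, with $\Pi[a,b]=0$. We translate them so that $c_3=0$, and put
$\sigma=a+b$. Then
$\Pi[a,b]=a^2+ab+b^2-(c_1+c_2)\sigma+c_1c_2$, and the equation becomes
\begin{equation}\label{quadric}
(c_1-\sigma)(c_2-\sigma)=ab.
\end{equation}

Let $Z_1,Z_2\subset Y$ be the corresponding disjoint subsets. By~\ref{setup},
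$Y$ and $Z_1$ have rational growth series. It remains to prove that $Z_2(x)$ is
transcendental.

Let $n_\kappa(H)$ be the number of weights of the second kind with
$m_1-m_5\leq H$ and with class $\kappa\in X/Q$. Up to a bounded additive term,
the length of $w(d,\lambda,d')$ is $\sum_{i<i'}(m_i-m_{i'})$, which lies between
$m_1-m_5$ and $10(m_1-m_5)$. Each pair $(d,d')\in\Sigma$ admits exactly one class
$\kappa$. By Lemma~\ref{growth} with $j=2$, it suffices to show that for every
$\kappa$
\begin{equation}\label{count}
n_\kappa(H)/H^3\to0,\qquad n_\kappa(H)/H^2\to\infty.
\end{equation}

There are at most $4H^2$ choices for $a,b$, and both are nonzero. For each
choice, \eqref{quadric} has at most twice as many solutions as $|ab|$ has
positive divisors. So $n_\kappa(H)=O(H^{2+\epsilon})$ for any $\epsilon>0$,
which gives the first limit.

For the second, fix coprime positive integers $q,q'$ with $3\mid q+q'$. Neither
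of them is divisible by $3$. For positive integers $s\equiv1$ and
$t\equiv-1\pmod3$ put
$$a=-sq',\qquad b=-tq,\qquad c_1=sq+\sigma,\qquad c_2=tq'+\sigma,\qquad c_3=0,$$
where $\sigma=a+b$. Then \eqref{quadric} holds. Modulo $3$ we have
$a\equiv b\equiv-q'\not\equiv0$ and $c_1\equiv c_2\equiv0$. The five numbers are
distinct unless $(s,t)$ lies on one of the four lines $a=b$, $c_1=c_2$, $c_1=0$,
$c_2=0$.

The class of the resulting weight is the sum of the five numbers modulo $5$,
that is $s(q-3q')+t(q'-3q)$. This linear form in $(s,t)$ is nonzero modulo $5$,
since otherwise $5$ would divide both $q$ and $q'$. So we obtain the class
$\kappa$ by placing $(s,t)$ in a suitable coset of $15\BZ^2$.

If $s,t\leq H/(2(q+q'))$, then all five numbers lie in $[-H/2,H/2]$. Thus the
pair $(q,q')$ gives $(1+o(1))H^2/(30(q+q'))^2$ admissible tuples
$(a,b,c_1,c_2)$ as $H\to\infty$. A tuple determines the ratio
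$q/q'=(\sigma-c_1)/a$, and hence determines $q,q',s,t$. Each weight comes from
at most $2!\cdot3!=12$ tuples. There are $\varphi(3j)$ pairs $(q,q')$ with
$q+q'=3j$, where $\varphi$ is Euler's function. Summing over any finite set of
pairs and then enlarging the set, we get
$$\liminf_{H\to\infty}\frac{n_\kappa(H)}{H^2}\ \geq\
\frac1{12\cdot30^2}\sum_{j\geq1}\frac{\varphi(3j)}{(3j)^2}.$$
The series diverges, as one sees already by taking $j$ prime. This
proves~\eqref{count} and completes the proof of Theorem~\ref{irr}.\qed

\subsection{Example}
For $n=4$ the equation $\Pi(a)=\Pi(b)$ is the hyperplane $a+b=c_1+c_2$. Its
smallest solution $\{4,3,1,0\}$ says that $\diag(1,1,1,-1)$ has trace zero on
$\Lambda^2\BC^4$. For $n=5$ the set $\{9,6,4,1,0\}$ is of the second kind:
with $\Pi(y)=y(y-6)(y-9)$ we have $\Pi(1)=\Pi(4)=40$. It corresponds to the
representation of $SL_5$ with highest weight given by the partition $(5,3,2)$.
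This representation has dimension $2700$, and $z$ has three eigenspaces on it,
each of dimension $900$.

\subsection{Remark}
For $z$ outside a countable union of hypersurfaces no irreducible character
vanishes, and $\Gamma_{\pi_z}=\cz$ is regular. So the failure of regularity in
Theorem~\ref{irr} comes from specializing the central character, which is kept
generic in~\cite{GP1},~\cite{GP2}. We have not determined which affine types
admit {\em irreducible} examples beyond those in Theorem~\ref{irr}.

\end{document}
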